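\documentclass[12pt,aps,prd,nofootinbib,a4paper]{revtex4-1}
\usepackage{amsmath}
\allowdisplaybreaks
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\nn}{\nonumber}

\begin{document}

\title{Cascade of scale phase transitions and a strong electroweak phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the classically scale-invariant extension of the standard model (SM)
in which the electroweak (EW) scale comes from the condensation of a scalar
bilinear in a hidden $SU(N_c)$ gauge sector with $N_f$ flavors.
A strong first-order EW phase transition has so far been found in this model only
numerically, for $N_f=1$ and a sizable Higgs portal coupling.
We minimize the mean field free energy analytically, without assuming a
flavor-symmetric condensate and without a loop expansion in the SM sector.
We find that the constituent masses always appear discontinuously, and that for
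$N_f\geq2$ and a small portal coupling the flavors condense one by one, in $N_f$
first-order transitions.
A necessary and sufficient condition is derived for the sphalerons to freeze out
at one of these transitions.
For $N_f=1$ and large $N_c$ it restricts the constituent mass to less than $0.4$ TeV.
For $N_f=2$, where the model has a dark matter candidate, the cascade removes this bound.
In both cases the EW transition can remain strong as the portal coupling goes to zero.
\end{abstract}

\maketitle

\section{Introduction}

\noindent The Higgs boson observed at the LHC \cite{ATLAS,CMS} behaves as the
standard model (SM) predicts. The SM nevertheless has no candidate for dark matter
(DM), and it cannot produce the baryon asymmetry at the electroweak (EW) scale,
because its EW phase transition is a crossover \cite{DR}.
It also takes the EW scale as an input.
Since this input enters only through the Higgs mass term, one may start from a
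classically scale-invariant theory and generate the scale by quantum effects.
This can be done perturbatively \cite{CW} or by strong dynamics in a hidden
sector \cite{HurKo}.

A model of the second type was proposed by Kubo and Yamada \cite{KY0}.
Hidden scalars $S$ with $N_c$ colors and $N_f$ flavors form a condensate
$\langle S^\dag S\rangle$, which gives a mass to the Higgs through a portal coupling
$\lambda_{HS}$. For $N_f\geq2$ its flavored excitations are DM candidates.
In \cite{KY} the same authors studied three parameter sets numerically in the mean
field approximation. The scale phase transition, at which the condensate forms, was
first order in all of them. For $N_f=1$ and $\lambda_{HS}=0.296$ it induced a
first-order EW transition with $\langle h\rangle/T\simeq0.87$, which is of interest
for baryogenesis \cite{KRS}.
They later reported that the EW transition is weak in the DM region with $N_f>1$
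\cite{KY2}, and that the scale transition remains first order for sample parameters
with $N_c=3,\dots,6$ when the Polyakov loop is included \cite{KY3}.
In all of these thermal studies the condensate was assumed to be $U(N_f)$ invariant.
Unequal condensates were considered in \cite{KSY}, at zero temperature and with
explicit flavor breaking.

In this paper we will drop this assumption and treat the problem analytically, within
the same effective theory.
The constituent masses will be shown to appear by a jump for all values of the
couplings, also in the presence of a Polyakov loop with an arbitrary potential.
It will then turn out that for $N_f\geq2$ and a small portal coupling the
flavor-symmetric transition does not take place. It is replaced by a cascade of
$N_f$ first-order transitions.
Finally, we will obtain the condition for a strong EW transition, and find that the
second step of the $N_f=2$ cascade satisfies it at masses for which a single
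transition cannot.

Sequences of first-order transitions caused by a double-trace interaction are known
from three-dimensional QCD at large $N$ \cite{ADFK} and from a planar four-fermion
model \cite{KKV}, and our analysis of the eigenvalues is close in spirit to that of
\cite{KKV}.
Other known ways to strengthen the EW transition use loops of many singlets \cite{EQ}
or a dilaton \cite{KS}.
Sections~\ref{model}--\ref{dm} deal with zero temperature.
The cascade is derived in Sect.~\ref{scale} and the EW transition is treated in
Sect.~\ref{ew}. We summarize in Sect.~\ref{sum}.

\section{The model and its effective potential}\label{model}

\noindent The effective Lagrangian of \cite{KY0,KY} is
\begin{align}
{\cal L}_{\rm eff}={}&(\partial^\mu S_i^\dag\partial_\mu S_i)
-\lambda_S(S_i^\dag S_i)(S_j^\dag S_j)-\lambda'_S(S_i^\dag S_j)(S_j^\dag S_i)\nn\\
&+\lambda_{HS}(S_i^\dag S_i)H^\dag H-\lambda_H(H^\dag H)^2 ,
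\end{align}
where the parentheses denote color singlets and $i,j=1,\dots,N_f$.
We take $\lambda_S\geq0$ and the other couplings positive.
For $N_f=1$ we absorb $\lambda_S$ into $\lambda'_S$.
The mean field for $(S_i^\dag S_j)$ is a hermitian matrix $f$, and the constituent
scalars have the mass matrix
\begin{equation}
M^2=2\lambda'_S f+(2\lambda_S\Tr f-\lambda_{HS}H^\dag H)\,{\bf 1}.
\label{M}
\end{equation}
Integrating them out in the $\overline{\rm MS}$ scheme gives
\begin{equation}
V_{\rm MFA}=\lambda_H(H^\dag H)^2-\lambda_S(\Tr f)^2-\lambda'_S\Tr f^2
+a\,\Tr M^4\ln\frac{M^2}{\Lambda_H^2},\qquad a=\frac{N_c}{32\pi^2},
\end{equation}
which for $f\propto{\bf 1}$ is the potential of \cite{KY}.
We follow the prescription of that paper: $\langle S\rangle=0$, and the equilibrium
state is the absolute minimum of the potential, the end point of vanishing mass
\cite{BM} included.

Let $M_i^2\geq0$ be the eigenvalues of (\ref{M}), $\bar M^2$ their average, and
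$\lambda=N_f\lambda_S+\lambda'_S$. The trace and the traceless part of (\ref{M}) give
\begin{equation}
\lambda_S(\Tr f)^2+\lambda'_S\Tr f^2
=\frac{N_f}{4\lambda}(\bar M^2+\lambda_{HS}H^\dag H)^2
+\frac{1}{4\lambda'_S}\Big(\sum_iM_i^4-N_f\bar M^4\Big),
\end{equation}
so that
\begin{equation}
V_{\rm MFA}=a\sum_iM_i^4\ln\frac{M_i^2}{\Lambda^2}+aN_f\Delta\,\bar M^4
-\kappa\bar M^2H^\dag H+\bar\lambda(H^\dag H)^2 ,
\label{V}
\end{equation}
where
\begin{equation}
\Lambda^2=\Lambda_H^2e^{8\pi^2/(N_c\lambda'_S)},\quad
\Delta=\frac{8\pi^2}{N_c}\Big(\frac1{\lambda'_S}-\frac1\lambda\Big),\quad
\kappa=\frac{N_f\lambda_{HS}}{2\lambda},\quad
\bar\lambda=\lambda_H-\frac{N_f\lambda_{HS}^2}{4\lambda}.
\label{par}
\end{equation}
Stability requires $\bar\lambda>0$. Note that $\Delta>0$ whenever $\lambda_S>0$.
The flavors then repel each other through the second term of (\ref{V}), while the
Higgs sees only their average.

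We minimize over all $M_i^2\geq0$.
In \cite{KSY,KY3} the mean field $f$ is also taken to be non-negative.
For $H=0$ this means $M_i^2\geq\bar M^2\Delta/\ln(\Lambda^2/\Lambda_H^2)$.
This condition changes when the renormalization scale $\Lambda_H$ is varied at fixed
(\ref{V}), as may be expected for a subtracted operator, and so we do not impose it.
We will check in Sect.~\ref{ew} that imposing it does not rescue the flavor-symmetric
transition in the DM example of \cite{KY}.

\section{Mean field vacuum}\label{vac}

\noindent The potentials that we will meet have the form $\sum_i\varphi(x_i)$ plus a
function of $\sum_ix_i$, with $x_i\geq0$ and $\varphi'''$ strictly decreasing.
Suppose that a local minimum has $0<x_1<x_2$.
We vary these two variables at fixed $z=x_1+x_2$ and set
$p(u)=\varphi(u)+\varphi(z-u)$. For $0<u<z/2$ we have
\begin{equation}
p'''(u)=\varphi'''(u)-\varphi'''(z-u)>0 .
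\end{equation}
Thus $p'$ is strictly convex, and it vanishes at $u=x_1$ and at $u=z/2$.
This implies $p''(x_1)<0$, which is impossible at a minimum.
Consequently, every local minimum has the form
\begin{equation}
(x_1,\dots,x_{N_f})=(\underbrace{x,\dots,x}_{k},0,\dots,0),\qquad s\equiv k/N_f ,
\label{block}
\end{equation}
up to permutations. We call this the phase $k$. Its flavor symmetry is
$U(k)\times U(N_f-k)$.

At zero temperature $\varphi(x)=x^2\ln x$, so that (\ref{block}) applies.
Minimizing (\ref{V}) at $H^\dag H=\kappa\bar M^2/2\bar\lambda$ replaces $\Delta$ by
\begin{equation}
D=\Delta-\delta,\qquad \delta=\frac{\kappa^2}{4aN_f\bar\lambda}.
\end{equation}
In the phase $k$ the nonzero eigenvalue and the energy density are then
\begin{equation}
M^2=\Lambda^2e^{-1/2-Ds},\qquad
V_{\rm MFA}=-\tfrac12aN_f\Lambda^4\,s\,e^{-1-2Ds}.
\end{equation}
Since $\ln s-2Ds$ is concave, it suffices to compare $k=N_f$ with $k=N_f-1$.
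The vacuum is therefore $U(N_f)$ invariant, and not degenerate with another phase,
if and only if
\begin{equation}
D<\frac{N_f}{2}\ln\frac{N_f}{N_f-1}.
\label{stab}
\end{equation}
We assume this from now on (there is no condition for $N_f=1$).
The constituent mass $M_0$ and $v_h=246$ GeV satisfy
\begin{equation}
M_0^2=\Lambda^2e^{-1/2-D},\qquad \kappa M_0^2=\bar\lambda v_h^2,\qquad
\delta=\frac{8\pi^2\bar\lambda v_h^4}{N_cN_fM_0^4}.
\label{M0}
\end{equation}
With $H^\dag H=h^2/2$, the second derivatives of (\ref{V}) with respect to
$(h,\bar M^2)$ in this vacuum are $2\bar\lambda v_h^2$, $-\kappa v_h$ and
$2aN_f(1+\delta)$.
Eliminating $\bar M^2$ leaves the curvature $2\bar\lambda v_h^2/(1+\delta)$ for the
Higgs. That is, $\bar\lambda$ equals the SM quartic coupling up to a relative
correction of order $\delta$.

\section{Dark matter}\label{dm}

\noindent The DM particles are the traceless excitations of $f$.
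Their inverse propagator, computed in \cite{KY}, is proportional to
\begin{equation}
1+\frac{N_c\lambda'_S}{8\pi^2}\Big[\frac12-\ln\frac{M_0^2}{\Lambda_H^2}
-\frac{2\arctan u}{u}\Big],\qquad u^2=\frac{p^2}{4M_0^2-p^2}.
\end{equation}
Using (\ref{par}) and (\ref{M0}) we find that the DM mass is fixed by $D$ and $M_0$:
\begin{equation}
\frac{2\arctan u}{u}=1+D,\qquad m_{\rm DM}=\frac{2uM_0}{\sqrt{1+u^2}}.
\label{mDM}
\end{equation}
It decreases from $1.84M_0$ at $D=0$ to zero at $D=1$.
Therefore (\ref{stab}) is a lower bound on the DM mass.\footnote{All numbers derived in
this paper are evaluated by hand from the displayed formulas, with tabulated Bessel
functions where these are needed.}
It reads $m_{\rm DM}>1.24M_0$ for $N_f=2$ and tends to $m_{\rm DM}>1.50M_0$ for large
$N_f$.

The DM example of \cite{KY} has
\begin{equation}
N_f=2,\quad N_c=6,\quad \lambda_S=0.165,\quad\lambda'_S=2.295,\quad
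\lambda_{HS}=0.086,\quad\lambda_H=0.155 .
\label{bench}
\end{equation}
This gives $\Delta=0.721$, $\delta=0.046$, $M_0=533$ GeV and $m_{\rm DM}=676$ GeV,
where the two masses agree with \cite{KY}.
The condition $D<\ln2$ is barely satisfied.
It is violated by the benchmark of \cite{KY2}, for which $D=0.79$, and by that of
\cite{KY3}, for which $D>3$.

\section{Scale phase transitions at finite temperature}\label{scale}

\noindent We regard the $M_i^2$ as the constant mean fields.
By (\ref{V}) the visible sector is then the SM with the potential
$-\mu^2H^\dag H+\bar\lambda(H^\dag H)^2$, where $\mu^2=\kappa\bar M^2$.
Denoting its free energy density by $W(\mu^2,T)$, we have
\begin{equation}
F=a\sum_i\Big[M_i^4\ln\frac{M_i^2}{\Lambda^2}+32T^4J\Big(\frac{M_i^2}{T^2}+c\Big)\Big]
+aN_f\Delta\,\bar M^4+W(\kappa\bar M^2,T).
\label{F}
\end{equation}
Here $cT^2$ is the thermal mass squared of $S$. In \cite{KY}
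\begin{equation}
c=\tfrac16\big[(N_cN_f+1)\lambda_S+(N_f+N_c)\lambda'_S-\lambda_{HS}\big],
\label{c}
\end{equation}
while $c=0$ is the approximation without thermal mass. We allow any $c\geq0$.
The bosonic thermal function $J$ and its derivatives with respect to $r^2$ are
\begin{align}
J(r^2)&=-r^2\sum_{j\geq1}\frac{K_2(jr)}{j^2},&
J'&=\frac r2\sum_{j\geq1}\frac{K_1(jr)}{j},\nn\\
J''&=-\frac14\sum_{j\geq1}K_0(jr),&
J'''&=\frac1{8r}\sum_{j\geq1}jK_1(jr).
\label{J}
\end{align}
Note that $J'$, $-J''$ and $J'''$ are positive and decreasing.

Only general properties of $W$ will be needed.
It is concave in $\mu^2$, because its second derivative is minus the susceptibility of
$H^\dag H$.
We neglect the logarithmic running of the SM couplings, so that $W=T^4w(\mu^2/T^2)$.
The normalized susceptibility $\chi=-2\bar\lambda w''$ tends to one deep in the broken
phase. We take it to be bounded, $0\leq\chi\leq\chi_{\max}$, as it is for a crossover
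\cite{DR}.
In terms of $x_i=M_i^2/T^2$, $X=\bar M^2/T^2$ and $\tau=\ln(T^2/\Lambda^2)$, the free
energy relative to the origin is $aN_fT^4U$ with
\begin{align}
U&=\frac1{N_f}\sum_i\varphi(x_i)+R(X),\nn\\
\varphi(x)&=x^2(\ln x+\tau)+32[J(x+c)-J(c)],\label{U}\\
R(X)&=\Delta X^2+\frac{w(\kappa X)-w(0)}{aN_f},\qquad R''=2(\Delta-\delta\chi).\nn
\end{align}
Since $\varphi'''=2/x+32J'''(x+c)$ decreases, the minima have the form (\ref{block}),
and $U=s\varphi(x)+R(sx)$.

When an explicit $W$ is wanted we will use the usual truncation of the thermal Higgs
potential, $(\bar\lambda v_h^2T^2/T_0^2-\mu^2)H^\dag H+\bar\lambda(H^\dag H)^2$, with
$T_0=160$ GeV. It has $\chi_{\max}=1$ and gives
\begin{equation}
R=\Delta X^2-\delta\,(X-X_0)_+^2,\qquad
\frac{\langle h\rangle^2}{T^2}=\frac{v_h^2}{M_0^2}(X-X_0)_+,\qquad
X_0=\frac{M_0^2}{T_0^2},
\label{trunc}
\end{equation}
where $(y)_+=\max(y,0)$.

We first locate the two ends of the thermal history.
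As $T\to0$, $F$ tends to the potential of Sect.~\ref{vac}, so that $k=N_f$.
For high temperatures we put $\beta=-R'(0)$ and use
$R\geq-\beta X-\delta\chi_{\max}X^2$ to obtain
\begin{equation}
\frac{U}{sx}\geq x(\ln x+\tau-\delta\chi_{\max})
+\Big[32\,\frac{J(x+c)-J(c)}{x}-\beta\Big].
\label{high}
\end{equation}
We assume $\beta<32J'(c)$.\footnote{This reads
$\kappa\langle H^\dag H\rangle/T^2<N_cN_fJ'(c)/\pi^2$ at $\mu=0$. For (\ref{bench}),
with the free-field value $\langle H^\dag H\rangle=T^2/6$, the two sides are $0.005$
and $0.2$.}
The bracket in (\ref{high}) is then positive near $x=0$, and it is everywhere larger
than $-\beta$.
The first term is bounded below by $-e^{-1-\tau+\delta\chi_{\max}}$, and away from
$x=0$ it grows uniformly with $\tau$.
Hence $U>0$ for large $\tau$, and the phase $k=0$ is realized.

Next we show that a mass cannot go to zero continuously.
At a minimum with $M_i^2>0$ the second derivative of (\ref{F}) with respect to $M_i^2$
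cannot be negative. Since $W$ is concave, this requires
\begin{equation}
2\ln(M_i^2/\Lambda^2)+3+32J''+2\Delta/N_f\geq0 .
\label{curv}
\end{equation}
With $J''<0$ we obtain
\begin{equation}
M_i^2\geq\Lambda^2e^{-3/2-\Delta/N_f}.
\label{gap}
\end{equation}
The argument extends to the Polyakov loop model of \cite{KY3}, in which $c>0$.
There one adds a gluonic potential for the eigenvalues $e^{i\theta_n}$ of the loop, and
the $j$th term in (\ref{J}) is multiplied by $N_c^{-1}\sum_n\cos j\theta_n$.
Because
\begin{equation}
\sum_{j\geq1}\cos(j\theta)K_0(jr)
=\int_0^\infty dt\,{\rm Re}\,\frac1{e^{r\cosh t-i\theta}-1}\geq-K_0(r),
\end{equation}
we now have $32J''\leq8K_0(\sqrt c)$ in (\ref{curv}).
So (\ref{gap}) holds with an extra factor $e^{-4K_0(\sqrt c)}$, whatever the gluonic
potential is.
We conclude that a constituent mass always appears by a jump, for all $N_c$, $N_f$ and
couplings. In the remainder we omit the Polyakov loop.

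To compare different phases we introduce
\begin{equation}
b(x)=64[J(x+c)-J(c)]-32xJ'(x+c),\qquad e(x)=x^2-b(x).
\label{be}
\end{equation}
We have $b(0)=0$, $b'=32(J'-xJ'')>0$ and $b''=-32xJ'''<0$.
Therefore $b(x)/x$ decreases, and the convex function $e$ has exactly one positive
zero, which we call $x_*$.
Since $b'$ decreases with $c$, so does $x_*$. At $c=0$ we find $x_*=9.30$.
The stationarity condition $\varphi'(x)+R'(X)=0$ can be written as
\begin{equation}
\ln\frac{M_0^2}{T^2}=\psi(x)+\frac{R'(X)}{2x}-D,\qquad
\psi(x)=\ln x+\frac{16J'(x+c)}{x},
\label{stat}
\end{equation}
where $\psi'=e'/2x^2$. At a stationary point $U=U-\frac x2\partial_xU$, which gives
\begin{equation}
-2U=s\,e(x)-\eta(X),\qquad \eta(X)=2R-XR'.
\label{value}
\end{equation}
The function $\eta$ does not depend on $\Delta$. In fact $2aN_fT^3\eta$ is the entropy
density that the SM loses when $\mu^2$ is raised from zero.
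For (\ref{trunc}) it is $\eta=2\delta X_0(X-X_0)_+$.
A transition occurs where two absolute minima, both satisfying (\ref{stat}), have the
same value (\ref{value}).
Since $\partial_\tau U=sx^2$, its latent heat is exactly
\begin{equation}
L=\frac{N_c}{16\pi^2}\big(\Tr M^4|_{\rm cold}-\Tr M^4|_{\rm hot}\big).
\label{latent}
\end{equation}

We now come to the cascade. Let $N_f\geq2$ and
\begin{equation}
\delta\chi_{\max}<\Delta<N_f/2 .
\label{cond}
\end{equation}
The first inequality holds for any $\lambda_S>0$ if the portal coupling is small
enough, and it makes $R$ strictly convex.
The second follows from (\ref{stab}) if $\delta<0.3$.

Consider an absolute minimum with $k\geq1$, and vary one of its nonzero eigenvalues.
The function $P(u)=\varphi(u)+N_fR\big(X+(u-x)/N_f\big)$ satisfies $P'(x)=0$ and
$P(x)\leq P(0)$.
For $u<x$ we have $P''(u)\leq\varphi''(x)+2\ln(u/x)+2\Delta/N_f$, because $J''$
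increases and $\chi\geq0$. It follows that
\begin{equation}
0\leq P(0)-P(x)=\int_0^x du\,uP''(u)
\leq\frac{x^2}2\Big[\varphi''(x)-1+\frac{2\Delta}{N_f}\Big].
\label{convex}
\end{equation}
By (\ref{cond}), every absolute minimum with $k\geq1$ thus lies in the half line
$x>x_I$ on which $\varphi''>0$.

Now regard $U=s\varphi(X/s)+R(X)$ as a function of two real variables $(s,X)$ on the
convex cone $X>x_Is>0$. The phase $k=0$ is the apex of the cone, where $U=0$.
The first term is convex on the cone, with second derivative
$X^2\varphi''/s^3>0$ in the $s$ direction, and the second term is strictly convex in
$X$. So $U$ is strictly convex along every segment.
If two absolute minima coexist, $U$ is lower at all interior points of the segment
joining them, and hence none of these points can have an integer $N_fs$.
That is, two coexisting phases differ in $k$ by exactly one.
The system must therefore pass through all the phases
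\begin{equation}
k=0\to1\to2\to\cdots\to N_f ,
\label{cascade}
\end{equation}
and there is no jump at fixed $k$.

It remains to fix the direction of each step. We label the coexisting phases $k-1$ and
$k$ by $-$ and $+$, and first take $k\geq2$.
If $x_+\geq x_-$, then $X_+>X_-$, and $\varphi'(x)+R'(X)$ could not vanish in both
phases. Hence $x_+<x_-$, and the same equation then gives $X_+>X_-$.
Equating the two values (\ref{value}) we obtain
\begin{equation}
s_+x_+^2-s_-x_-^2=X_+\frac{b(x_+)}{x_+}-X_-\frac{b(x_-)}{x_-}+\eta(X_+)-\eta(X_-).
\end{equation}
The right-hand side is positive if $\eta$ is non-decreasing, as it is for (\ref{trunc})
and for $\lambda_{HS}=0$. For $k=1$ the left-hand side is obviously positive.
The phase with the larger $k$ thus has the larger $\partial_\tau U$, and it is the cold
one.
Consequently, under (\ref{cond}) the system goes through the whole cascade
(\ref{cascade}). For a non-decreasing $\eta$ there are exactly $N_f$ transitions, each
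with a positive latent heat (\ref{latent}).
Between them the flavor symmetry is spontaneously broken, although it is unbroken both
at $T=0$ and at high temperature.

\section{Electroweak phase transition}\label{ew}

\noindent The state of the visible sector depends only on $\mu^2/T^2=\kappa X$.
In units of the temperature it is the state of the ordinary SM, which has
$\mu^2=\kappa M_0^2$, at
\begin{equation}
T_{\rm eff}=M_0/\sqrt X .
\end{equation}
We can therefore use the lattice results for the SM. The crossover is located at
$T_{\rm co}=159.6\pm1.5$ GeV \cite{DR}, and the sphalerons freeze out at
$T_*=131.7\pm2.3$ GeV \cite{DRT}.
These values apply here up to corrections of order $\delta$.\footnote{The Hubble rate
differs from that of the SM by a factor of order one. This shifts $T_*$ by about 1 GeV
at most, because the sphaleron rate varies as $\exp(0.83\,T/{\rm GeV})$ \cite{DRT}.}
We call the EW transition strong if the sphalerons are active on the hot side of a
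jump and frozen on its cold side. The necessary and sufficient condition for this is
that one of the steps satisfies
\begin{equation}
T_*\sqrt{X_-}<M_0<T_*\sqrt{X_+}.
\label{strong}
\end{equation}
The hot side is moreover in the symmetric regime if $M_0>T_{\rm co}\sqrt{X_-}$.

The condition becomes explicit for $N_c\to\infty$ at fixed $N_f$, $M_0$, $\Delta$, $c$
and $N_c\lambda$.
By (\ref{par}) and (\ref{M0}), both $\lambda_{HS}$ and $\delta$ then vanish like
$1/N_c$, and $R\to\Delta X^2$, $\eta\to0$.
The $X_\pm$ no longer depend on $w$, but the jump of $\mu^2/T^2$ stays finite.
The minima are non-degenerate by (\ref{convex}), and their free energies cross with
different slopes. By the implicit function theorem the corrections to $X_\pm$ are
therefore $O(1/N_c)$.
Let us go through three cases.

\vspace{0.2cm}
\noindent{\bf (i) A single transition for $N_f=1$ or $\lambda_S=0$}\\
Here $\Delta=0$ and $R$ is concave, so that
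$U\geq N_f^{-1}\sum_i[\varphi(x_i)+R(x_i)]$.
The minimum is attained for equal $x_i$, and the flavor-symmetric ansatz is justified.
The argument of (\ref{convex}), applied to $\varphi+R$, gives $\varphi''\geq1$ at a
nonzero minimum.
For $2\delta\chi_{\max}<1$ the function $\varphi+R$ is strictly convex in that region,
and there is exactly one transition.
It goes from $X_-=0$ to a solution of $e(X_+)=\eta(X_+)$.
For (\ref{trunc}) this implies $X_+\geq x_*$, and hence
\begin{equation}
\frac{\langle h\rangle^2}{T^2}\geq v_h^2\Big(\frac{x_*}{M_0^2}-\frac1{T_0^2}\Big)
\end{equation}
on the cold side. For large $N_c$ we have $X_+=x_*$ for any $w$. The EW transition is
then strong if and only if
\begin{equation}
M_0<T_*\sqrt{x_*},
\label{bound}
\end{equation}
where the right-hand side is $402$ GeV for $c=0$ and smaller for $c>0$.
What is required is thus a small $M_0$ rather than a large portal coupling.

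These formulas can be tested against the published numerical results at
$\lambda_{HS}=0$ and $N_f=1$.
For $N_c=6$ and $\lambda=2.083$ we have $c=2.43$, $x_*=5.61$ and $M_0=18.3\Lambda_H$.
Then (\ref{stat}) gives the critical temperature $7.0\Lambda_H$, as found in \cite{KY}.
For $N_c=3$ and $\lambda=3$ we have $c=2$ and $x_*=6.07$.
Then (\ref{latent}) gives $L/T^4=0.70$, as found in \cite{KY2}.

\vspace{0.2cm}
\noindent{\bf (ii) Two transitions for $N_f=2$ at large $N_c$}\\
Now let $0<\Delta<\ln2$.
The first step goes from $X=0$ to $X=x_*/2$, so that it is a strong EW transition if
and only if $M_0<T_*\sqrt{x_*/2}$.
For the second step $X_-=x_-/2$ and $X_+=x_+$, where $x_\pm>x_*$ because $U<0$.
Equations (\ref{value}) and (\ref{stat}) become
\begin{equation}
e(x_-)=2e(x_+),\qquad
\Delta=2[\psi(x_-)-\psi(x_+)]=\int_{x_+}^{x_-}\frac{e(u)}{u^2}\,d\ln e(u).
\label{step2}
\end{equation}
The integrand $1-b(u)/u^2$ increases from $0$ to $1$ for $u>x_*$, and $\ln e$ runs over
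an interval of length $\ln2$.
Therefore $\Delta$ increases monotonically from $0$ to $\ln2$ as $x_\pm$ go from $x_*$
to infinity, and (\ref{step2}) has a unique solution for each $\Delta$.
The growth of $e/u^2$ also implies $x_-<\sqrt2\,x_+$, that is,
\begin{equation}
X_+/X_->\sqrt2 .
\end{equation}
Given any $M_0>T_*\sqrt{x_*/2}$, we can choose $\Delta$ such that $X_-$ lies slightly
below $(M_0/T_*)^2$, and (\ref{strong}) is then satisfied.
Consequently, for every such $M_0$ there is an open interval of $\Delta$ in which the
vacuum is flavor symmetric and the EW transition is strong. This remains true for all
sufficiently large $N_c$, and so for arbitrarily small $\lambda_{HS}$.

The bound (\ref{bound}) has disappeared because the second step moves to $T=0$ as
$\Delta\to\ln2$.
The price is that for large $M_0$ the coupling $\Delta$ has to lie within
$O(M_0^{-4})$ of this value.
Some solutions of (\ref{step2}) are listed in Table~\ref{tab}.
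Since $\sqrt2$ is only slightly smaller than $(T_{\rm co}/T_*)^2\simeq1.47$, the hot
side can be in the symmetric regime in all rows.
In the last two rows, however, this narrower window is within the uncertainty of $T_*$.

\begin{table}
\caption{\label{tab}\footnotesize
The second step for $N_f=2$, $c=0$ and $N_c\to\infty$. The last three columns are in
GeV. The EW transition is strong if $M_0$ lies between the fifth and the last column.
Its hot side is symmetric if $M_0$ also exceeds the sixth column.}
\begin{ruledtabular}
\begin{tabular}{ccccccc}
$x_+$ & $x_-$ & $\Delta$ & $m_{\rm DM}/M_0$ & $T_*\sqrt{X_-}$ &
$T_{\rm co}\sqrt{X_-}$ & $T_*\sqrt{X_+}$\\ \hline
9.30 & 9.30 & $0^+$ & 1.84 & 284 & 344 & 402\\
12.25 & 14.45 & 0.294 & 1.68 & 354 & 429 & 461\\
16.00 & 20.30 & 0.451 & 1.55 & 420 & 509 & 527\\
20.25 & 26.69 & 0.537 & 1.45 & 481 & 583 & 593\\
25.00 & 33.69 & 0.588 & 1.39 & 541 & 655 & 659
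\end{tabular}
\end{ruledtabular}
\end{table}

\vspace{0.2cm}
\noindent{\bf (iii) Scale and EW phase transitions for $N_f=2,~N_c=6$}\\
Finally we take a moderate $N_c$, using (\ref{c}) and (\ref{trunc}).
For the parameters (\ref{bench}) we have $c=3.40$ and $x_*=4.71<X_0$.
The flavor-symmetric ansatz would give one transition at $213$ GeV, in agreement with
the $214$ GeV of \cite{KY}.
But (\ref{cond}) is satisfied, and by (\ref{stat}) one flavor condenses already at
$213\,e^{\Delta/4}~{\rm GeV}=255$ GeV.

The symmetric transition is also pre-empted if $f\geq0$ is imposed.
At $213$ GeV the function $\varphi(x)+\Delta x^2$ vanishes at $x=x_*$, and it is smaller
than $32J'(c)x$ for $0<x<x_*$.
Take $H=0$ and $f={\rm diag}(f_1,0)$ with $x_1=x_*$. Then $x_2=\zeta x_*$, where
$\zeta=\lambda_S/(\lambda_S+\lambda'_S)=0.067$, and
\begin{equation}
2U\leq32J'(c)\,\zeta x_*-\tfrac12\Delta(1-\zeta)^2x_*^2=1.69-6.95<0 .
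\end{equation}
This configuration lies below both symmetric phases.

We now change only $\lambda_S$ in (\ref{bench}), from $0.165$ to $0.130$. This yields
\begin{equation}
\Delta=0.5835,\quad\delta=0.0485,\quad c=3.327,\quad M_0=525~{\rm GeV},\quad X_0=10.78 .
\end{equation}
The combination $\bar\lambda/(1+\delta)$, which sets the Higgs mass, changes by less than
one percent. Conditions (\ref{stab}) and (\ref{cond}) hold, and $m_{\rm DM}=765$ GeV.
The first step takes place at $241$ GeV with $\langle h\rangle=0$.
For the second step with $X_-<X_0<X_+$ we have to solve
\begin{align}
\tfrac12e(x_-)&=e(x_+)-2\delta X_0(x_+-X_0),\nn\\
\psi(x_-)-\psi(x_+)&=\tfrac12\Delta-\delta\,(1-X_0/x_+).
\end{align}
The solution is $x_-=20.57$ and $x_+=15.42$, where $b(x_-)=56.3$ and $b(x_+)=49.7$.
Indeed $X_-=10.29<X_0$, so that the EW symmetry is unbroken on the hot side.
We thus obtain a simultaneous scale and EW transition with
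\begin{equation}
T_{\rm C}\simeq130~{\rm GeV},\qquad \langle h\rangle/T_{\rm C}\simeq1.0 .
\end{equation}
Here $T_{\rm eff}$ jumps from $164$ GeV to $134$ GeV, which is at the edge of the
lattice criterion (\ref{strong}).
The example of \cite{KY}, computed with the one-loop SM potential, has
$\langle h\rangle/T_{\rm C}\simeq0.87$. It needs a portal coupling $3.4$ times as large
as the present one, and it contains no DM candidate.

\section{Summary}\label{sum}

\noindent We have studied the thermal history of EW scalegenesis by a scalar bilinear
condensate, allowing an arbitrary flavor structure for the mean field.
In every minimum a number $k$ of the flavors have a common mass and the others have
none. The mass obeys the lower bound (\ref{gap}), so that it always appears
discontinuously.
Under the condition (\ref{cond}) the flavors condense one after another.
A flavor-symmetric vacuum exists only if (\ref{stab}) holds, which implies
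$m_{\rm DM}>1.24M_0$.

The EW transition is strong precisely when one of the steps satisfies (\ref{strong}).
At large $N_c$ a single transition can do so only for $M_0\lesssim0.4$ TeV, whereas the
second step of the two-flavor cascade can do so for arbitrarily large $M_0$.
Neither case needs a sizable portal coupling, and for $N_c=6$ we have given an example
with $\langle h\rangle/T_{\rm C}\simeq1$ and a DM candidate.

These are statements about the effective theory in the mean field approximation.
Like the first-order transition of \cite{KY}, they rely on admitting the massless end
point, which is not a stationary point of the potential.
The order of the transition in the underlying gauge theory is left open.
In particular, the hidden gluons become important at large $N_c$ and could merge some
of the steps. With the Polyakov loop we have established only that the masses jump.
Furthermore, our analysis refers to equilibrium. We have not computed the nucleation
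rate, which will decide how far the second step can be delayed, nor the DM abundance
and detection rate for the new parameters.
If the cascade is realized, each of its steps is a source of gravitational waves, and
the spectrum obtained in \cite{KY2} from a single transition should be recomputed.

\end{document}
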